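\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand\qed{\hfill $\square$}

\begin{document}

\title{A short proof of non-diffusive behaviour for\\ a degenerate viscous Hamilton-Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lauren\c cot proved that, for $p>2$ and $1<q<p$, a non-negative solution to $\partial_t u=\Delta_p u+|\nabla u|^q$ which vanishes at spatial infinity, and whose maximum does not tend to zero, approaches a self-similar solution to $\partial_t h=|\nabla h|^q$. This theorem is derived here from the comparison principle alone. The solution is compared from above with smoothed plane waves, and from below with dilated and moving copies of itself.
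\end{abstract}

\section{Introduction}\label{i}

In the Cauchy problem
\begin{align}
\partial_t u&=\Delta_p u+|\nabla u|^q\,, && (t,x)\in Q_\infty:=(0,\infty)\times\RR^N\,,\label{a1}\\
u(0)&=u_0\,, && x\in\RR^N\,,\label{a2}
\end{align}
the diffusion $\Delta_p u:=\mathrm{div}(|\nabla u|^{p-2}\nabla u)$ and the source respond differently to a dilation $x\mapsto\lambda x$: the former is multiplied by $\lambda^p$ and the latter by $\lambda^q$. When $q<p$, one therefore expects the source to prevail on large scales. The purpose of this note is to turn this observation directly into a proof. We assume that
\begin{equation}\label{a3}
p\ge 2\,,\qquad 1<q<p\,,\qquad u_0\in\mathcal C_0(\RR^N)\,,\qquad u_0\ge 0\,,
\end{equation}
where $\mathcal C_0(\RR^N)$ is the space of continuous functions tending to zero at infinity.

By a solution we mean a viscosity solution which is bounded and continuous on $[0,\infty)\times\RR^N$. Comparison with constants shows that it is non-negative and that $M(t):=\|u(t)\|_\infty$ does not increase. We give a new proof of the following result.

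\begin{thm}\label{tha1}
Let $u$ be a solution to \eqref{a1}, \eqref{a2} under the assumptions \eqref{a3}, and suppose that $M_\infty:=\lim_{t\to\infty}M(t)$ is positive. Then
\begin{equation}\label{a4}
\lim_{t\to\infty}\|u(t)-h_\infty(t)\|_\infty=0\,,
\end{equation}
where, with $\gamma_q:=(q-1)\,q^{-q/(q-1)}$ and $r_+:=\max\{r,0\}$,
$$
h_\infty(t,x):=H_\infty\left(\frac{x}{t^{1/q}}\right)\,,\qquad
H_\infty(y):=\left(M_\infty-\gamma_q\,|y|^{q/(q-1)}\right)_+\,.
$$
\end{thm}

For $p>2$ and Lipschitz continuous $u_0$, this is the main theorem of Lauren\c cot \cite{La09}. The case $p=2$, for integrable and Lipschitz continuous data, is due to Benachour, Karch, and Lauren\c cot \cite[Theorem~2.6]{BKL04}. Both papers also give criteria for the positivity of $M_\infty$, a separate question which is not considered here.

The proof in \cite{BKL04} extracts limits of rescaled solutions and identifies them through the Hopf-Lax formula. The proof in \cite{La09}, the only earlier one we know for $p>2$, starts from a gradient estimate of \cite{BtL08} and from a lower bound on $\Delta_p u$, obtained by differentiating a regularized equation twice. It then uses the large time behaviour of the first-order equation, relaxed half-limits, and a uniqueness theorem for a stationary Hamilton-Jacobi equation.

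None of these ingredients is needed below. Our main tool is an inequality of Harnack type, which involves the Hopf-Lax kernel
$$
\Gamma(t,x):=\gamma_q\,\frac{|x|^{q/(q-1)}}{t^{1/(q-1)}}\,,\qquad (t,x)\in Q_\infty\,.
$$

\begin{prop}\label{pra2}
Let $u$ be a solution to \eqref{a1}, \eqref{a2} under the assumptions \eqref{a3}. Suppose that $\lambda\in(0,1)$, $S,T,\delta\ge 0$, and $z\in\RR^N$ satisfy
\begin{equation}\label{a5}
u(S,\lambda x)\le u(T,z+x)+\delta\,,\qquad x\in\RR^N\,.
\end{equation}
Then, with $\theta_\lambda:=1-\lambda^{p-q}$,
\begin{equation}\label{a6}
u(S+\lambda^p t,\lambda y)\le u(T+t,z+x)+\delta+\Gamma(\theta_\lambda t,x-y)
\end{equation}
for all $t>0$ and $x,y\in\RR^N$.
\end{prop}

We apply this proposition twice. For $\lambda$ close to $1$, the initial condition satisfies \eqref{a5} with a small $\delta$, and \eqref{a6} shows that $u$ eventually lies almost above $M_\infty$ on arbitrarily large balls. This in turn gives \eqref{a5} for $\lambda$ close to $0$. Then $\theta_\lambda$ is close to $1$, and \eqref{a6} becomes the sharp lower bound.

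Several of the underlying ideas are classical. Comparing a solution with a rescaled copy of itself is the method of B\'enilan and Crandall \cite{BC81}. Moving at constant velocity at the cost $\Gamma$ is the control interpretation of the Hopf-Lax formula \cite[Chapters~3 and~10]{Ev98}. The form of \eqref{a6} recalls the integrated inequality of Li and Yau \cite{LY86}; see \cite{JL26} for inequalities of that kind obtained from a two-point maximum principle. Finally, \cite{La09} already restarts the evolution at a late time to bound $u$ from below by a Hopf-Lax expression, and it uses planar travelling waves to control the support of $u$.

\medskip

Section~\ref{p} contains the comparison principle, which is the only result we quote, and the plane wave barrier. Proposition~\ref{pra2} is proved in Section~\ref{h} and Theorem~\ref{tha1} in Section~\ref{css}. From now on, \eqref{a3} is in force and $u$ is a solution to \eqref{a1}, \eqref{a2}.

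\section{Preliminary results}\label{p}

For a function $\varphi$ of class $\mathcal C^2$, we put
$$
\mathcal L\varphi:=\partial_t\varphi-\Delta_p\varphi-|\nabla\varphi|^q\,.
$$
Here $\Delta_p\varphi=F(\nabla\varphi,D^2\varphi)$, where
$$
F(\xi,A):=|\xi|^{p-2}\,\mathrm{tr}(A)+(p-2)\,|\xi|^{p-4}\,A\xi\cdot\xi
$$
extends continuously to $\xi=0$ and is non-decreasing in the symmetric matrix $A$. A continuous function $v$ is a (viscosity) subsolution to \eqref{a1} if, for every $\varphi\in\mathcal C^2(Q_\infty)$, one has $\mathcal L\varphi\le0$ at the local maxima of $v-\varphi$ in $Q_\infty$. It is a supersolution if $\mathcal L\varphi\ge 0$ at the local minima.

\begin{prop}[Comparison principle]\label{prb1}
Let $v,w\in\mathcal C([0,\infty)\times\RR^N)$ be a subsolution and a supersolution to \eqref{a1}, with $v$ bounded from above and $w$ bounded from below. If $v(0)\le w(0)$ and one of $v(0)$, $w(0)$ is uniformly continuous, then $v\le w$.
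\end{prop}

This is a special case of \cite[Theorem~2.1]{GGIS91}. Indeed, the nonlinearity is continuous, degenerate elliptic, and depends only on the gradient and the Hessian, while $v(0,x)-w(0,y)$ is bounded from above both by a constant and by a modulus of continuity evaluated at $|x-y|$.

We shall also use two elementary facts. The first is Young's inequality
\begin{equation}\label{b1}
\xi\cdot x-t\,|\xi|^q\le\Gamma(t,x)\,,\qquad t>0\,,\quad x,\xi\in\RR^N\,,
\end{equation}
in which equality holds when $\xi$ has the direction of $x$ and $qt\,|\xi|^{q-1}=|x|$. The second is that, for $f\in\mathcal C_0(\RR^N)$ and $a_0>0$,
\begin{equation}\label{b2}
\sup_{y\in\RR^N}|f(ay-c)-f(a_0y)|\longrightarrow0\quad\mbox{ as }\quad(a,c)\to(a_0,0)\ \mbox{ in }\ \RR\times\RR^N\,.
\end{equation}
This follows from the uniform continuity of $f$ for $y$ in a large ball, and from the decay of $f$ for $y$ outside that ball.

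The affine functions $C+t|\xi|^q-\xi\cdot x$ solve \eqref{a1} exactly. Smoothing their positive parts gives the following bound.

\begin{lem}\label{leb2}
Let $\e>0$, $R>0$, and $T\ge0$ be such that $u(T,x)\le\e$ for $|x|\ge R$. Then, for $t\ge T$ and $x,\xi\in\RR^N$,
\begin{equation}\label{b3}
u(t,x)\le\left(M(T)+t\,|\xi|^q-\xi\cdot x\right)_++2\e+R\,|\xi|+\frac{p}{\e}\,t\,|\xi|^p\,.
\end{equation}
Moreover, $u(t)\in\mathcal C_0(\RR^N)$ for every $t\ge0$.
\end{lem}

\noindent\textbf{Proof.} The function $g(r):=\big(r+\sqrt{r^2+4\e^2}\big)/2$ satisfies
$$
r_+\le g(r)\le r_++\e\,,\qquad 0<g'(r)<1\,,\qquad 0<g''(r)\le 1/\e\,.
$$
Set
$$
\ell(t,x):=M(T)+R\,|\xi|+t\,|\xi|^q-\xi\cdot x\,,\qquad
W:=g(\ell)+\e+\frac p\e\,t\,|\xi|^p\,.
$$
Then
$$
\mathcal LW=|\xi|^q\,\big(g'(\ell)-g'(\ell)^q\big)+|\xi|^p\,\Big(\frac p\e-(p-1)\,g'(\ell)^{p-2}\,g''(\ell)\Big)\ge0\,.
$$
We have $W\ge\e$ everywhere and $W(T,x)\ge\ell(T,x)\ge M(T)$ for $|x|\le R$, so that $W(T)\ge u(T)$. As $W(T)$ is Lipschitz continuous, Proposition~\ref{prb1} gives $u\le W$ for $t\ge T$, and \eqref{b3} follows.

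For $T=0$, a suitable $R$ exists for every $\e>0$. Taking $\xi=ax/|x|$ with $a>0$ in \eqref{b3}, we find
$$
\limsup_{|x|\to\infty}u(t,x)\le 2\e+Ra+\frac p\e\,t\,a^p\,.
$$
Letting $a\to0$ and then $\e\to0$ proves the last assertion. \qed

\section{A Harnack inequality}\label{h}

The function $u(\lambda^pt,\lambda x)$ solves \eqref{a1} with the source multiplied by $\lambda^{p-q}<1$. By Young's inequality, the remaining fraction $\theta_\lambda$ of the source absorbs any constant drift, up to an additive constant.

\medskip

\noindent\textbf{Proof of Proposition~\ref{pra2}.} Fix $b\in\RR^N$ and define
$$
\Lambda(t,x):=\big(S+\lambda^pt,\ \lambda(x-tb)\big)\,,\qquad
v:=u\circ\Lambda-\delta-t\,\Gamma(\theta_\lambda,b)\,.
$$
We claim that $v$ is a subsolution to \eqref{a1}. Let $\varphi\in\mathcal C^2(Q_\infty)$, and let $v-\varphi$ have a local maximum at $P\in Q_\infty$. Since $\Lambda$ is affine and invertible, we may write $\varphi=\psi\circ\Lambda-\delta-t\,\Gamma(\theta_\lambda,b)$ with $\psi$ of class $\mathcal C^2$. Then $u-\psi$ has a local maximum at $\Lambda(P)$, so that $\mathcal L\psi(\Lambda(P))\le0$. Evaluating the derivatives of $\varphi$ at $P$ and those of $\psi$ at $\Lambda(P)$, we have
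$$
\nabla\varphi=\lambda\,\nabla\psi\,,\qquad
\Delta_p\varphi=\lambda^p\,\Delta_p\psi\,,\qquad
\partial_t\varphi=\lambda^p\,\partial_t\psi-b\cdot\nabla\varphi-\Gamma(\theta_\lambda,b)\,.
$$
In particular $\lambda^p|\nabla\psi|^q=(1-\theta_\lambda)|\nabla\varphi|^q$, and hence
$$
\mathcal L\varphi=\lambda^p\,\mathcal L\psi+\big[-b\cdot\nabla\varphi-\theta_\lambda\,|\nabla\varphi|^q-\Gamma(\theta_\lambda,b)\big]\,.
$$
The bracket is non-positive by \eqref{b1}, which proves the claim.

The function $v$ is bounded from above, and $w(t,x):=u(T+t,z+x)$ is a bounded solution to \eqref{a1}. Moreover, $v(0)\le w(0)$ by \eqref{a5}, and $w(0)$ is uniformly continuous by Lemma~\ref{leb2}. Proposition~\ref{prb1} thus gives $v\le w$, whatever the value of $b$. Given $t>0$ and $x,y\in\RR^N$, we choose $b=(x-y)/t$. Since $t\,\Gamma(\theta_\lambda,b)=\Gamma(\theta_\lambda t,tb)$, the inequality $v(t,x)\le w(t,x)$ is \eqref{a6}. \qed

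\section{Convergence to self-similarity}\label{css}

We now assume that $M_\infty>0$, and note that $h_\infty=(M_\infty-\Gamma)_+$. By Lemma~\ref{leb2}, for each $t\ge0$ we can pick a point $X(t)$ such that $u(t,X(t))=M(t)\ge M_\infty$. We begin with the upper bound, which also locates these points.

\begin{lem}\label{led1}
There holds
\begin{equation}\label{d1}
\limsup_{t\to\infty}\ \sup_{x\in\RR^N}\{u(t,x)-h_\infty(t,x)\}\le0\,,
\end{equation}
and $X(t)=o(t^{1/q})$ as $t\to\infty$.
\end{lem}

\noindent\textbf{Proof.} Put $K:=(M_\infty/(q-1))^{1/q}$. Given $(t,x)\in Q_\infty$, let $\xi$ be the vector with the direction of $x$ and with length
$$
|\xi|=\min\left\{\left(\frac{|x|}{qt}\right)^{1/(q-1)},\ K\,t^{-1/q}\right\}\,.
$$
If the minimum is the first number, then $\xi\cdot x-t|\xi|^q=\Gamma(t,x)$. Otherwise $|x|\ge qt|\xi|^{q-1}$, and so $\xi\cdot x-t|\xi|^q\ge(q-1)\,t|\xi|^q=M_\infty$. In both cases,
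$$
\left(M_\infty+t\,|\xi|^q-\xi\cdot x\right)_+\le h_\infty(t,x)\,.
$$
Now let $\e>0$. Choose $T$ such that $M(T)\le M_\infty+\e$, and then $R$ such that $u(T,x)\le\e$ for $|x|\ge R$. With the above $\xi$, the bound \eqref{b3} gives
$$
u(t,x)\le h_\infty(t,x)+3\e+RK\,t^{-1/q}+\frac{pK^p}{\e}\,t^{1-p/q}\,,\qquad t>T\,,\quad x\in\RR^N\,.
$$
As $p>q$ and $\e$ is arbitrary, \eqref{d1} follows.

Taking $x=X(t)$ in \eqref{d1}, we obtain $M_\infty\le(M_\infty-\Gamma(t,X(t)))_++o(1)$. Since $M_\infty>0$, this forces $\Gamma(t,X(t))\to0$, that is, $t^{-1/q}X(t)\to0$. \qed

\medskip

We next evaluate the Harnack inequality at the maximum points.

\begin{lem}\label{led2}
Suppose that \eqref{a5} holds for some $\lambda\in(0,1)$, $S,T,\delta\ge0$, and $z\in\RR^N$. Then there are points $Z(t)\in\RR^N$, with $Z(t)=o(t^{1/q})$ as $t\to\infty$, such that
\begin{equation}\label{d2}
u(T+t,Z(t)+x)\ge h_\infty(\theta_\lambda t,x)-\delta\,,\qquad(t,x)\in Q_\infty\,.
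\end{equation}
\end{lem}

\noindent\textbf{Proof.} Set $y:=X(S+\lambda^pt)/\lambda$ and $Z(t):=z+y$. Then $Z(t)=o(t^{1/q})$ by Lemma~\ref{led1}, and \eqref{a6} with $y+x$ in place of $x$ gives
$$
M_\infty-\Gamma(\theta_\lambda t,x)\le u(T+t,Z(t)+x)+\delta\,.
$$
The right-hand side is non-negative, so the left-hand side may be replaced by its positive part. \qed

\medskip

\noindent\textbf{Proof of Theorem~\ref{tha1}.} In view of \eqref{d1}, only the lower bound remains to be proved. Fix $\e>0$.

\smallskip

\noindent\textsl{Step~1: a dilation factor close to one.} By \eqref{b2}, there is $\mu\in(0,1)$ such that $u_0(\mu x)\le u_0(x)+\e$ for all $x\in\RR^N$. This is \eqref{a5} with $\lambda=\mu$, $S=T=0$, $z=0$, and $\delta=\e$. Now $h_\infty(\theta_\mu t,x)\to M_\infty$ as $t\to\infty$, uniformly for $x$ in bounded sets. Taking $t$ large in \eqref{d2}, we conclude that for every $R>0$ there are $T>0$ and $z\in\RR^N$ such that
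\begin{equation}\label{d3}
u(T,z+x)\ge M_\infty-2\e\quad\mbox{ for }\quad|x|\le R\,.
\end{equation}

\smallskip

\noindent\textsl{Step~2: a dilation factor close to zero.} Let $\lambda\in(0,1)$ be arbitrary. Choose first $S$ such that $M(S)\le M_\infty+\e$, then $R$ such that $u(S,\lambda x)\le\e$ for $|x|\ge R$, and finally $T$ and $z$ as in \eqref{d3}. We then have
$$
u(S,\lambda x)\le u(T,z+x)+3\e\,,\qquad x\in\RR^N\,,
$$
by \eqref{d3} if $|x|\le R$, and because $u\ge0$ if $|x|\ge R$. Lemma~\ref{led2} therefore applies with $\delta=3\e$. For $t>T$ and $y\in\RR^N$, it gives
$$
u\big(t,t^{1/q}y\big)\ge H_\infty\big(a(t)\,y-c(t)\big)-3\e\,,
$$
where
$$
a(t):=\left(\frac{t}{\theta_\lambda(t-T)}\right)^{1/q}\longrightarrow\theta_\lambda^{-1/q}
\quad\mbox{ and }\quad
c(t):=\frac{Z(t-T)}{(\theta_\lambda(t-T))^{1/q}}\longrightarrow0
$$
as $t\to\infty$. Since $H_\infty\in\mathcal C_0(\RR^N)$, we deduce from \eqref{b2} that
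$$
\limsup_{t\to\infty}\ \sup_{x\in\RR^N}\{h_\infty(t,x)-u(t,x)\}
\le3\e+\sup_{y\in\RR^N}\left|H_\infty(y)-H_\infty\big(\theta_\lambda^{-1/q}y\big)\right|\,.
$$
The left-hand side depends on neither $\e$ nor $\lambda$. As $\lambda\to0$ we have $\theta_\lambda\to1$, so the last term tends to zero by \eqref{b2}. Letting also $\e\to0$ and recalling \eqref{d1}, we obtain \eqref{a4}. \qed

\begin{rem}\label{red3}
The divergence structure of $\Delta_p$ has not been used. Theorem~\ref{tha1} remains true when $\Delta_pu$ is replaced by $F(\nabla u,D^2u)$, where $F$ is any continuous function which is non-decreasing in its matrix argument and satisfies $F(\lambda\xi,\lambda^2A)=\lambda^pF(\xi,A)$ for all $\lambda>0$, with $p>q>1$. The only change in the proof is that the constant $p/\e$ of Lemma~\ref{leb2} becomes $\max\{|F(\eta,A)|\,:\,|\eta|\le1\,,\ \|A\|\le1/\e\}$. This covers, for instance, Pucci's operators $(p=2)$ and the infinity Laplacian $(p=4)$.
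\end{rem}

\end{document}
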